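\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Greaves, Iverson, Jasper, and Mixon related equiangular tight frames (ETFs) in finite orthogonal geometries to modular strongly regular graphs, showed that Gerzon's bound is attained in infinitely many dimensions, and showed by computer search that it is not attained in dimension~5.
We give short, self-contained proofs of all three results.
For the last one, a congruence modulo~4 replaces the computer search.
We also determine the $5\times 15$ ETFs in which vectors may repeat: they occur only in characteristic~3, and up to signs each consists of three copies of a basis.
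\end{abstract}

\title[Equiangular lines in orthogonal geometry: Short proofs]{Equiangular lines in finite orthogonal geometries: \\ Short proofs without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Lines through the origin of $\mathbb{R}^d$ are \textbf{equiangular} when every two of them meet at the same angle.
By \textbf{Gerzon's bound} there can be at most $\binom{d+1}{2}$ such lines~\cite{LS73}.
When equality holds, unit vectors on the lines form an \textbf{equiangular tight frame} (ETF), and the signs of their inner products are governed by a strongly regular graph (SRG)~\cite{S91,T77,W09}.

Greaves, Iverson, Jasper, and Mixon carried these notions over to finite fields~\cite{FFF1,FFF2}.
For orthogonal geometries, their paper~\cite{FFF2} has three principal results.
First, ETFs correspond to \textbf{modular SRGs} whose parameters satisfy certain congruences.
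Second, Gerzon's bound is attained in dimension $d>1$ over $\mathbb{F}_p$ whenever the odd prime $p$ divides $d-7$.
Third, the bound is not attained in dimension~5 over any finite field of odd characteristic.
We reprove all three using only linear algebra and counting (Theorems~\ref{thm: SRG}, \ref{thm: triangular}, and~\ref{thm: five}).
No result of~\cite{FFF1,FFF2} is assumed.

The greatest saving is in dimension~5, where we know of no earlier proof that avoids a computer.
The argument of~\cite{FFF2} descends to the prime field, lifts ETFs of large characteristic to $\mathbb{R}$, and invokes the nonexistence of a real $5\times 15$ ETF.
For the four primes that survive, it computes the clique numbers of twenty graphs and then examines $172$ maximal cliques.
We use the fact that $15$ is odd.
By a theorem of Seidel~\cite{S74}, the vectors can be signed so that the associated graph has even valencies.
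This fixes modulo~4 the entries of $S^2$, where $S$ is the matrix of signs, while tightness fixes them up to sign modulo~$p$.
The two conditions leave one candidate for the integer matrix $S^2$ in each of four characteristics, and no candidate is the square of an integer matrix.

That argument covers every system to which Gerzon's bound applies.
The nonexistence theorem of~\cite{FFF2} also concerns ETFs in which norms and scalar products agree up to sign, and here it must be read as a statement about distinct vectors (Example~\ref{ex: triple}).
We treat this case by a second short argument, which also identifies all the exceptions with repeated vectors.

The other two results simplify for more modest reasons.
The two correspondences with modular SRGs follow together from one classical count~\cite{S91,T77}, read modulo~$p$; see Jorquera and King~\cite{JK25} for the related connection with regular two-graphs over finite fields.
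The ETFs that attain Gerzon's bound are those of~\cite{FFF2}, but we write down their vectors, so that neither SRGs nor $p$-ranks are needed.

Section~\ref{sec: prelim} collects definitions and two basic facts.
Section~\ref{sec: SRG} treats modular SRGs, Section~\ref{sec: ex} gives the construction, and Section~\ref{sec: five} settles dimension~5.
These last three sections are independent of one another.
Statements in~\cite{FFF2} are cited by their numbers in the arXiv version.

\section{Preliminaries}
\label{sec: prelim}

\subsection{Review of frames and equiangular lines}
We follow the terminology of~\cite{FFF1,FFF2}.
Throughout, $q$ is a power of an odd prime $p$, the symbol $\equiv$ means equality in $\mathbb{F}_q$, and $[n]=\{1,\dotsc,n\}$.
We write $J$ and $\mathbf{1}$ for the all-ones matrix and vector.
A \textbf{quadratic space}, or \textbf{orthogonal geometry}, is a finite-dimensional vector space $W$ over $\mathbb{F}_q$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$.
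A sequence $\Phi=\{\varphi_j\}_{j\in[n]}$ in $W$ determines two linear maps of equal rank,
\[
\Phi\colon\mathbb{F}_q^n\to W,\quad \Phi x=\sum_j x_j\varphi_j,
\qquad
\Phi^\dagger\colon W\to\mathbb{F}_q^n,\quad \Phi^\dagger w=\bigl[\langle\varphi_j,w\rangle\bigr]_j,
\]
and its \textbf{Gram matrix} is $\Phi^\dagger\Phi=\bigl[\langle\varphi_i,\varphi_j\rangle\bigr]$.

\begin{definition}
\label{def: ETF}
Let $d=\dim W$ and $a,b,c\in\mathbb{F}_q$.
We call $\Phi$ a $d\times n$ \textbf{frame} if it spans $W$, and a \textbf{$c$-tight frame} if in addition $\Phi\Phi^\dagger=cI$.
We call $\Phi$ an \textbf{$(a,b)$-equiangular system} if $\langle\varphi_j,\varphi_j\rangle=a$ for all $j$ and $\langle\varphi_i,\varphi_j\rangle^2=b$ for all $i\neq j$.
An \textbf{$(a,b,c)$-ETF} is a sequence that is both $(a,b)$-equiangular and a $c$-tight frame.
\end{definition}

A \textbf{Seidel matrix} is a symmetric integer matrix $S$ with zero diagonal and all other entries $\pm1$.
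It is the Seidel matrix of the graph in which $i$ and $j$ are adjacent when $S_{ij}=-1$.
The Gram matrix of an $(a,1)$-equiangular system has the form $S+aI$ for a Seidel matrix $S$, read in $\mathbb{F}_q$.

Two operations preserve ETFs.
\textbf{Switching} replaces each $\varphi_j$ with $\epsilon_j\varphi_j$, where $\epsilon_j=\pm1$.
It fixes $(a,b,c)$ and replaces $S_{ij}$ with $\epsilon_i\epsilon_jS_{ij}$.
\textbf{Rescaling} multiplies the form by some $\alpha\neq0$, and it replaces $(a,b,c)$ with $(\alpha a,\alpha^2b,\alpha c)$.

\subsection{Two basic facts}
The following are known from~\cite{FFF1}, and we include their proofs.

\begin{proposition}
\label{prop: Gram}
Let $S$ be a Seidel matrix of order $n$, let $a,c\in\mathbb{F}_q$, and put $G=S+aI\in\mathbb{F}_q^{n\times n}$.
Then $G$ is the Gram matrix of an $(a,1,c)$-ETF if and only if
\begin{equation}
\label{eq: ETF}
a(c-a)\equiv n-1
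\qquad\text{and}\qquad
(S^2)_{ij}\equiv(c-2a)S_{ij}\quad\text{for all }i\neq j.
\end{equation}
The dimension $d$ of such an ETF satisfies $d=\operatorname{rank}G$ and $na\equiv dc$.
\end{proposition}

\begin{proof}
The matrix $G$ induces a nondegenerate form on $\mathbb{F}_q^n/\ker G$, where the images of the standard basis vectors make a frame with Gram matrix $G$.
For any frame $\Phi$ with this Gram matrix, $\Phi$ is surjective and $\Phi^\dagger$ is injective.
Hence $\operatorname{rank}G=d$, and $\Phi\Phi^\dagger=cI$ exactly when
\[
\Phi^\dagger(\Phi\Phi^\dagger-cI)\Phi=G^2-cG\equiv S^2-(c-2a)S-a(c-a)I
\]
vanishes. This is~\eqref{eq: ETF}.
Finally, $na\equiv\operatorname{tr}\Phi^\dagger\Phi=\operatorname{tr}\Phi\Phi^\dagger\equiv dc$.
\end{proof}

\begin{proposition}
\label{prop: Gerzon}
If $d\geq2$ and $a^2\neq b$, then every $(a,b)$-equiangular system of $n=\binom{d+1}{2}$ vectors in a $d$-dimensional quadratic space is an ETF.
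\end{proposition}

\begin{proof}
Define $P_jw=\langle\varphi_j,w\rangle\varphi_j$, so that $\operatorname{tr}P_j=a$ and $\operatorname{tr}P_iP_j=\langle\varphi_i,\varphi_j\rangle^2$.
Multiplying any relation $\sum_it_iP_i=tI$ by $P_j$ and taking traces gives
\[
(a^2-b)t_j=at-b\sum_it_i,
\]
so all the $t_j$ are equal.
Self-adjoint operators form a space of dimension $n$, so a nontrivial relation exists, and therefore $\Phi\Phi^\dagger=\sum_jP_j$ is a scalar.
Taking $t=0$ also shows that $P_1,\dotsc,P_{n-1}$ are linearly independent.
If $\Phi$ lay in a hyperplane, these operators would span a space of dimension at most $\binom d2<n-1$.
Thus $\Phi$ is a frame.
\end{proof}

\section{ETFs and modular SRGs}
\label{sec: SRG}

\begin{definition}[\cite{FFF2}]
A graph on $v$ vertices is a \textbf{$p$-modular SRG} with parameters $(v,k,\lambda,\mu)$, or a $(v,k,\lambda,\mu)\text{-SRG}_p$, if the following hold modulo~$p$: each vertex has $k$ neighbors, any two adjacent vertices have $\lambda$ common neighbors, and any two distinct nonadjacent vertices have $\mu$ common neighbors.
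\end{definition}

The next theorem combines Theorems~4.3 and~4.5 of~\cite{FFF2}.
(Condition~(iii) of the former prints $4(k-\lambda)$ for the term $4(k-\mu)$ used in its proof.)
We abbreviate
\[
\Delta=(\lambda-\mu)^2+4(k-\mu),
\]
and we count $0$ as a square.

\begin{theorem}
\label{thm: SRG}
Let $\Gamma$ be a graph on $v$ vertices with Seidel matrix $\Sigma$.
\begin{itemize}
\item[(a)]
Put $S=\left[\begin{smallmatrix}0&\mathbf{1}^\top\\ \mathbf{1}&\Sigma\end{smallmatrix}\right]$.
Then $S+aI$ is the Gram matrix of an $(a,1,c)$-ETF for some $a,c\in\mathbb{F}_q$ if and only if $\Gamma$ is a $(v,k,\lambda,\mu)\text{-SRG}_p$ with $k\equiv2\mu$, $v\equiv3k-2\lambda-1$, and $\Delta$ a square in $\mathbb{F}_q$.
\smallskip
\item[(b)]
Put $S=\Sigma$, where $v\geq2$.
Then $S+aI$ has eigenvector $\mathbf{1}$ and is the Gram matrix of an $(a,1,c)$-ETF for some $a,c\in\mathbb{F}_q$ if and only if $\Gamma$ is a $(v,k,\lambda,\mu)\text{-SRG}_p$ with $v\equiv4k-2\lambda-2\mu$ and $\Delta$ a square in $\mathbb{F}_q$.
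\end{itemize}
In both cases, the pairs that occur are exactly $(a,c)=(\lambda-\mu+1+\delta,\,2\delta)$ with $\delta\in\mathbb{F}_q$ and $\delta^2\equiv\Delta$.
\end{theorem}

\begin{proof}
Let $n$ be the order of $S$, and consider the condition
\begin{equation}
\label{eq: beta}
(S^2)_{ij}\equiv\beta S_{ij}\quad\text{for all }i\neq j.
\end{equation}
It holds for at most one $\beta$, which then lies in $\mathbb{F}_p$.
A vertex $i$ of valency $k_i$ gives a row of $\Sigma$ with sum $v-1-2k_i$.
In~(a) this sum is $(S^2)_{\infty i}$, where $\infty$ is the added index.
So in each part, both sides of the equivalence force the valencies to be congruent, and we may assume $k_i\equiv k$ for all $i$.
Then $\mathbf{1}$ is an eigenvector of $\Sigma$ over $\mathbb{F}_q$.

Let $i\neq j$ be vertices of $\Gamma$ with $\nu$ common neighbors.
Outside columns $i$ and $j$, the corresponding rows of $S$ differ in $k_i+k_j-2\nu$ places if the vertices are nonadjacent, and in two fewer if they are adjacent.
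Thus $(S^2)_{ij}\equiv n-2-4k+4\nu$ in the first case and $(S^2)_{ij}\equiv n+2-4k+4\nu$ in the second.
Consequently, \eqref{eq: beta} holds on the vertices of $\Gamma$ exactly when $\Gamma$ is a $(v,k,\lambda,\mu)\text{-SRG}_p$ with
\begin{equation}
\label{eq: lambda mu}
\beta\equiv n-2-4k+4\mu,\qquad-\beta\equiv n+2-4k+4\lambda.
\end{equation}
Adding and subtracting, we rewrite~\eqref{eq: lambda mu} as
\[
n\equiv4k-2\lambda-2\mu,\qquad\beta\equiv2(\mu-\lambda-1).
\]
In~(a), the entries involving $\infty$ add the condition $\beta\equiv n-2-2k$, which by~\eqref{eq: lambda mu} means $k\equiv2\mu$.
Since $n=v+1$ in~(a) and $n=v$ in~(b), we have obtained the stated congruences.

By Proposition~\ref{prop: Gram}, it remains to solve $c-2a=\beta$ and $a(c-a)\equiv n-1$.
With $c=2\delta$, these become $a\equiv\lambda-\mu+1+\delta$ and $\delta^2\equiv n-1+(\lambda-\mu+1)^2\equiv\Delta$.
\end{proof}

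\section{Gerzon equality in infinitely many dimensions}
\label{sec: ex}

The following is Theorem~5.4 of~\cite{FFF2}.
The vectors in our proof are given by the classical formula for $28$ equiangular lines in $\mathbb{R}^7$ (see~\cite{LS73}), which only requires the number of coordinates to equal $8$ in the field.

\begin{theorem}
\label{thm: triangular}
Let $d>1$, and let $p$ be an odd prime dividing $d-7$.
Then some $d$-dimensional quadratic space over $\mathbb{F}_p$ contains a $(3,1,12)$-ETF of $\binom{d+1}{2}$ vectors.
\end{theorem}

\begin{proof}
Equip $\mathbb{F}_p^{d+1}$ with the form $\langle x,y\rangle=2x^\top y$.
Since $\mathbf{1}^\top\mathbf{1}\equiv8\not\equiv0$, the hyperplane $W=\mathbf{1}^\perp$ is nondegenerate.
For each $2$-subset $\{i,j\}$ of $[d+1]$, put
\[
\varphi_{ij}=e_i+e_j-\tfrac14\mathbf{1}\in W,
\]
where $e_1,\dotsc,e_{d+1}$ is the standard basis.
Then $\langle\varphi_{ij},\varphi_{kl}\rangle\equiv2\,|\{i,j\}\cap\{k,l\}|-1$, so the system is $(3,1)$-equiangular.
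It spans $W$ because $\varphi_{ik}-\varphi_{jk}=e_i-e_j$.
For $x\in W$ we have $\langle\varphi_{ij},x\rangle=2(x_i+x_j)$ and $\sum_ix_i=0$, so the $k$th coordinate of $\Phi\Phi^\dagger x$ is
\[
2\sum_{j\neq k}(x_k+x_j)-\tfrac12\sum_{i<j}(x_i+x_j)=2(d-1)x_k\equiv12x_k.\qedhere
\]
\end{proof}

\section{No Gerzon equality in dimension~5}
\label{sec: five}

We now prove Theorem~6.1 of~\cite{FFF2} in a sharpened form.

\begin{theorem}
\label{thm: five}
Let $W$ be a $5$-dimensional quadratic space over $\mathbb{F}_q$, with $q$ odd.
If $\Phi$ is an $(a,b,c)$-ETF of $15$ vectors in $W$, then $p=3$, $a^2=b$, and up to signs and order $\Phi$ consists of three copies of a basis.
In particular, $W$ contains no ETF of $15$ distinct vectors, and no $(a,b)$-equiangular system of $15$ vectors with $a^2\neq b$.
\end{theorem}

\begin{example}
\label{ex: triple}
The exceptional case occurs.
Let $A$ be the adjacency matrix of the graph on five vertices with just two edges, which are disjoint.
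Then $\det(J-2A)=16$, so $J-2A$ is the Gram matrix of a basis for a quadratic space over $\mathbb{F}_3$.
Listing this basis three times gives a $(1,1,0)$-ETF of size $5\times15$.
The first assertion of~\cite[Theorem~6.1]{FFF2}, that no $5\times15$ ETF exists, therefore needs the hypothesis of distinct vectors that appears in~\cite[Lemma~6.2]{FFF2}.
Its assertion about $a^2\neq b$ is unaffected.
\end{example}

We use one lemma for $a^2\neq b$ and another for $a^2=b$.
The first is Seidel's theorem that a graph of odd order can be switched to one with even valencies~\cite{S74}, together with a standard consequence.
Congruences of this kind have been used against real equiangular lines in~\cite{GKMS16,GY19}.

\begin{lemma}
\label{lem: parity}
A Seidel matrix $S$ of odd order $n$ can be switched so that every off-diagonal entry of $S^2$ is congruent to $n-2$ modulo~$4$.
\end{lemma}

\begin{proof}
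Switch by the signs $\epsilon_i=\prod_{k\neq i}S_{ik}$, whose product is $1$ because $S$ is symmetric.
The off-diagonal entries in row $i$ of the new matrix have product $\epsilon_i^{n-1}\prod_k\epsilon_k=1$.
In that matrix, for $i\neq j$, the $n-2$ signs $S_{ik}S_{jk}$ with $k\neq i,j$ therefore have product $S_{ij}^2=1$.
An even number of them are negative, and their sum is $(S^2)_{ij}$.
\end{proof}

The second lemma is a version in odd characteristic of the known bound of six vertices for a graph of rank~4 with no isolated vertices and no repeated neighborhoods; see~\cite{KL96,HP12} for that problem over $\mathbb{R}$.

\begin{lemma}
\label{lem: seven}
The vectors of a $(1,1)$-equiangular frame for a $5$-dimensional quadratic space lie on at most seven lines.
\end{lemma}

\begin{proof}
Switch so that $\langle\varphi_1,\varphi_j\rangle=1$ for all $j$.
The set $X$ of differences $\varphi_j-\varphi_1$ spans the nondegenerate $4$-dimensional space $\varphi_1^\perp$, and it suffices to show $|X|\leq7$.
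Writing $x\cdot y=-\tfrac12\langle x,y\rangle$, we have
\[
x\cdot x=0\quad\text{and}\quad x\cdot y\in\{0,1\}\qquad\text{for all }x,y\in X.
\]
Suppose orthogonality is an equivalence relation on $X\setminus\{0\}$.
Equivalent vectors have the same product with each member of $X$, so they are equal.
The matrix of products on $X\setminus\{0\}$ is then $J-I$, of rank at least $|X|-2$, and so $|X|\leq6$.

Otherwise there are nonzero $u,w,z\in X$ with $u\cdot w=u\cdot z=0$ and $w\cdot z=1$.
In $\varphi_1^\perp$, the orthogonal complement of $\{w,z\}$ is a nondegenerate plane containing $u$, so it contains $u'$ with $u'\cdot u'=0$ and $u\cdot u'=1$.
In the coordinates $(x_1,x_2,x_3,x_4)=(x\cdot w,\,x\cdot z,\,x\cdot u,\,x\cdot u')$,
\[
x\cdot y=x_1y_2+x_2y_1+x_3y_4+x_4y_3,
\]
and each $x\in X$ satisfies $x_1,x_2,x_3\in\{0,1\}$ and $x_1x_2+x_3x_4=0$.

Let $Y=\{y\in X:y_3=1\}$, which is nonempty because $X$ spans.
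Its members have the form $(y_1,y_2,1,-y_1y_2)$.
Let $h\in\{0,1,2\}$ count how many of $y_1,y_2$ are nonconstant on $Y$.
Since $(0,0,1,0)\cdot(1,1,1,-1)=-1$, these two vectors are not both in $Y$, and so $|Y|\leq1+h$.
Every other member of $X$ has one of the forms
\[
(0,0,0,t),\qquad(1,0,0,t),\qquad(0,1,0,t),
\]
whose products with $y\in Y$ are $t$, $t+y_2$, and $t+y_1$, respectively.
These products lie in $\{0,1\}$.
Each form therefore allows at most two values of $t$, and $h$ of the forms allow at most one.
Hence $|X|\leq(1+h)+(6-h)=7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: five}]
The last sentence follows from the rest and Proposition~\ref{prop: Gerzon}.
Let $\Phi$ be a $5\times15$ ETF.
Its Gram matrix has rank~$5$, so it is not a scalar matrix.
Thus $b\neq0$, and we may rescale so that $b=1$.
Write the Gram matrix as $S+aI$ and put $\beta=c-2a$.
By Proposition~\ref{prop: Gram},
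\begin{equation}
\label{eq: five}
a(c-a)\equiv14,\qquad15a\equiv5c,\qquad(S^2)_{ij}\equiv\pm\beta\quad(i\neq j).
\end{equation}

\smallskip
\emph{Case 1: $a^2\neq1$.}
If $p\neq5$, then~\eqref{eq: five} gives $c=3a$ and $\beta^2=a^2\equiv7$, as noted in~\cite{FFF2}; in particular $p\neq3$.
If $p=5$, apply the Frobenius map to see that $S+a^5I$ also has rank~$5$.
Then $(a^5-a)I$ has rank at most $10<15$, so $a\in\mathbb{F}_5$.
As $a^2\neq0,1$, we get $a^2\equiv-1$ and $a\beta\equiv14-a^2\equiv0$, whence $\beta=0$.

Now switch as in Lemma~\ref{lem: parity}.
Every off-diagonal entry $x$ of the integer matrix $S^2$ is a sum of $13$ signs and is congruent to $13$ modulo~$4$, so it appears in the following table.
\[
\begin{array}{c|ccccccc}
x&-11&-7&-3&1&5&9&13\\ \hline
x^2-7&6\cdot19&6\cdot7&2&-6&2\cdot3^2&2\cdot37&2\cdot3^4
\end{array}
\]
Since $x^2\equiv\beta^2$, either $p=5$ divides $x$, or $p\geq7$ divides $x^2-7$.
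Hence $(p,x)$ is one of $(5,5)$, $(7,-7)$, $(19,-11)$, $(37,9)$.
In particular $x$ is determined by $p$, and
\[
S^2=(14-x)I+xJ\qquad\text{over }\mathbb{Z}.
\]
As $x\neq0$, the matrix $S$ commutes with $J$, so $S\mathbf{1}=k\mathbf{1}$ for an integer $k$.
But then $k^2=14(1+x)\in\{\pm84,\pm140\}$, which is impossible.

\smallskip
\emph{Case 2: $a^2=1$.}
Rescale so that $a=1$.
Then~\eqref{eq: five} gives $c\equiv15$ and $60\equiv0$, so $p\in\{3,5\}$ and $c=0$.
By Lemma~\ref{lem: seven}, the vectors of $\Phi$ lie on at most seven lines, and vectors on the same line agree up to sign.
Let $t$ be the number of these lines whose multiplicity in $\Phi$ is not divisible by $p$.
Let $\Psi$ consist of one frame vector from each of these $t$ lines, and put $r=\operatorname{rank}\Psi$.

Tightness says that $\Psi D\Psi^\dagger=0$, where $D$ is the invertible diagonal matrix of multiplicities.
Thus $D$ embeds $\operatorname{im}\Psi^\dagger$ in $\ker\Psi$.
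Since $\Psi$ extends to a spanning set of at most seven vectors,
\begin{equation}
\label{eq: nullity}
r\leq t-r=\dim\ker\Psi\leq7-5=2.
\end{equation}
We claim that $t=r$, which is clear for $r\leq1$.
If $r=2$, then a vector in the span of $\Psi$ is determined by its scalar products with two suitably chosen frame vectors.
The $2t$ vectors of $\pm\Psi$ then give distinct elements of $\{\pm1\}^2$, so $t=2$.
This proves the claim, and~\eqref{eq: nullity} now forces $t=0$.

So $p$ divides every multiplicity.
The multiplicities sum to $15$, and there are at least five lines because $\Phi$ spans $W$.
Therefore $p=3$, and there are exactly five lines, each occurring three times.
\end{proof}

\end{document}
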